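\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{hopf}{Hopf bifurcation theorem}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dx}{\,\mathrm{d}x}
\allowdisplaybreaks
\begin{document}

\title[A Short Proof of Stability and Hopf Bifurcation]
{\textbf{A Short Proof of Stability and Hopf Bifurcation for a Nonlocal Population Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper deals with a diffusive population equation in which competition acts through one weighted integral of the density. Lou and Xin recently proved, by semiclassical analysis of a three-well potential, that its unique positive steady state can lose stability in a supercritical or a subcritical Hopf bifurcation when diffusion is small. We give a short proof that applies to every smooth growth profile on an interval and every diffusion rate. The weight is a combination of three or five eigenfunctions, chosen so that the characteristic function is an explicit rational function. Rolle's theorem shows that the weight is positive. Three eigenfunctions give a subcritical bifurcation and five give a supercritical one, with the same local coefficients. Neither tunneling estimates nor numerical evaluations are needed. We also give short proofs of the accompanying stability theorems.
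\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

When individuals draw on a resource shared by the whole habitat, crowding is measured by a weighted total population. A basic model of this situation is
\begin{equation}
\begin{cases}
\partial_tu=d\Delta u+u\left(a(x)-b(x)\displaystyle\int_\Omega c(y)u(t,y)\,\mathrm{d}y\right),
& t>0,\ x\in\Omega,\\[2mm]
\partial_\nu u=0, & t>0,\ x\in\partial\Omega.
\end{cases}
\label{eq:model}
\end{equation}
Here $u$ is the density, $d>0$, the domain $\Omega\subset\mathbb R^N$ is smooth and bounded, and $a,b,c\in C(\overline\Omega)$ with $b,c>0$. We refer to \cite{Perthame2007,LamLou2022} for the background in selection-mutation theory.

Problem \eqref{eq:model} has at most one positive steady state. Magal and Webb \cite{MagalWebb2000} proved convergence to it on an interval when $b$ and $c$ are constant. In general, the linearization is a non-self-adjoint rank-one perturbation of a Schr\"odinger operator, whose spectrum is governed by a scalar characteristic function \cite{LiCovilleWang2017}. Bierkens and Ran \cite{BierkensRan2014} studied the corresponding matrix problem. Coville and Girardin \cite{CovilleGirardin2025} found abstract stability criteria, as well as an unstable $3\times3$ example with symmetric mutations.

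The closest work is that of Lou and Xin \cite{LouXin2026}. They proved linear stability for large $d$, and for small $d$ under conditions on the maximum set of $a/b$. Their main construction \cite[Theorem~2.3]{LouXin2026} produces Hopf bifurcations of both types on an interval. It uses Agmon estimates, a Neumann--Dirichlet comparison and Helffer--Sj\"ostrand theory to approximate a three-well problem by a system in $\mathbb R^3$. The Lyapunov coefficients of that system are evaluated for specific numerical data. Schur complements then carry the eigenvalues, the eigenfunctions and the normal form back to \eqref{eq:model}.

We prove the same theorem by prescribing the characteristic function exactly. If the weight involves only the first $n+1$ eigenfunctions, this function is rational, and we place its zeros at $\pm is^2$ and $-s^3$. For large $s$ the weight is positive, provided that $b$ is concentrated near an endpoint. The cubic coefficient of the normal form is then a positive multiple of
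\[
-i^n\bigl(2+e^{i\gamma}\bigr)+o(1)
\]
for some real $\gamma$. Its real part is positive for $n=2$ and negative for $n=4$, whatever $\gamma$ is. The argument needs no information on the growth profile or the diffusion rate, so the three wells and the smallness of $d$ can both be dropped.

Several ingredients are known. Prescribing eigenvalues through the residues of the characteristic function is the pole placement of control theory; see Dobosevych and Hryniv \cite{DobosevychHryniv2020} for an operator version without positivity constraints. Our positivity lemma adapts Liouville's proof of Sturm's theorem on sums of eigenfunctions, presented in \cite{BerardHelffer2020}. Oscillations caused by nonlocal feedback acting at an endpoint occur in the thermostat model of Guidotti and Merino \cite{GuidottiMerino1997,GuidottiMerino2021}. From \cite{LouXin2026} we keep the devices of prescribing the steady state and of giving the two weights the same mass. Our stability criterion is a variant of those in \cite{CovilleGirardin2025,LouXin2026}.

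Section~\ref{sec:main} contains the statements and a lemma on rank-one perturbations. The stability theorems are proved in Section~\ref{sec:stability}, which is not used afterwards. The coefficients are constructed in Section~\ref{sec:reduction}, and the bifurcation theorem is proved in Section~\ref{sec:hopf}.

\section{Preliminaries and main results}
\label{sec:main}

This section fixes the notation and states the three theorems. Let $(\lambda_d,\psi_d)$, with $\psi_d>0$ and $\|\psi_d\|_{L^2}=1$, be the principal eigenpair of
\begin{equation}
d\Delta\psi+a\psi=\lambda b\psi\quad\text{in }\Omega,
\qquad \partial_\nu\psi=0\quad\text{on }\partial\Omega.
\label{eq:principal}
\end{equation}
A positive steady state $u$ of \eqref{eq:model} solves \eqref{eq:principal} with $\lambda=\int_\Omega cu\dx$. It therefore exists exactly when $\lambda_d>0$, and equals
\[
u_d^*=\frac{\lambda_d\psi_d}{\int_\Omega c\psi_d\dx}.
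\]
It is called linearly stable if the spectrum of the linearization lies in $\{\re z<0\}$, and linearly unstable if that spectrum meets $\{\re z>0\}$.

\begin{theorem}
\label{thm:large}
If $\int_\Omega a\dx>0$, then $u_d^*$ is linearly stable once $d$ is large enough.
\end{theorem}

For small diffusion, write $r=a/b$, $r_*=\max_{\overline\Omega}r$ and $M=\{x\in\overline\Omega:r(x)=r_*\}$. We consider two conditions.

\medskip
\noindent$\mathbf{(H_1).}$ \emph{$b$ equals a constant $b_*$ on a neighborhood of $M$ in $\overline\Omega$.}

\smallskip
\noindent$\mathbf{(H_2).}$ \emph{$b$ equals a constant $b_*$ on $M$, and $M$ has nonempty interior.}

\begin{theorem}
\label{thm:small}
If $\int_\Omega a\dx>0$ and one of $(H_1)$, $(H_2)$ holds, then $u_d^*$ is linearly stable once $d$ is small enough.
\end{theorem}

These are Theorems~2.1 and~2.2 of \cite{LouXin2026}, except that $(H_1)$ omits the Morse--Bott assumptions made there.

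We turn to the main result. Let $\Omega=(0,1)$, $d=\varepsilon^2$, and let $q\in C^\infty[0,1]$ be real. Denote by $(\nu_\varepsilon,\phi_\varepsilon)$ the principal Neumann eigenpair of $\varepsilon^2\frac{\mathrm d^2}{\mathrm dx^2}+q$, with $\phi_\varepsilon>0$ and $\|\phi_\varepsilon\|_{L^2}=1$. Consider the family
\begin{equation}
\begin{cases}
\partial_tu=\varepsilon^2u''+u\left(a_\eta(x)-b_\eta(x)\displaystyle\int_0^1c(y)u(t,y)\,\mathrm{d}y\right),\\[2mm]
u'(t,0)=u'(t,1)=0,
\end{cases}
\label{eq:family}
\end{equation}
in which $c$ does not depend on the parameter $\eta$ and
\begin{equation}
a_\eta-b_\eta\int_0^1c\phi_\varepsilon\dx=q-\nu_\varepsilon.
\label{eq:balance}
\end{equation}
By \eqref{eq:balance}, the unique positive steady state is $\phi_\varepsilon$.

\begin{theorem}
\label{thm:hopf}
For every $q$ and every $\varepsilon>0$ there are functions $a_\eta$, $b_\eta>0$, $c^{\rm s}>0$ and $c^{\rm u}>0$ in $C^\infty[0,1]$, with $a_\eta$ and $b_\eta$ affine in $\eta\in[-1,2]$, and a number $\delta>0$, such that \eqref{eq:balance} and the following assertions hold for both $c=c^{\rm s}$ and $c=c^{\rm u}$.
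\begin{enumerate}
\item $\phi_\varepsilon$ is linearly stable if $\frac12-\delta<\eta<\frac12$, and linearly unstable if $\frac12<\eta<\frac12+\delta$.
\item Positive periodic solutions of \eqref{eq:family} branch from $\phi_\varepsilon$ in a Hopf bifurcation at $\eta=\frac12$. For $c=c^{\rm s}$ it is supercritical and they are orbitally asymptotically stable. For $c=c^{\rm u}$ it is subcritical and they are unstable.
\end{enumerate}
\end{theorem}

Taking $\varepsilon$ small and $q$ equal to the three-peak profile of \cite{LouXin2026} gives Theorem~2.3 of that paper, with critical values $\eta_\varepsilon=\eta_0=\frac12$. As in that statement, the coefficients and $\delta$ depend on $\varepsilon$. The particular example in \cite{LouXin2026} has further features: $b_\eta$ is independent of $\varepsilon$ and constant at $\eta=0$, and the two weights agree near one peak. These are not part of the theorem there, and we do not claim them for our example.

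All three proofs start from the following standard lemma. Throughout, $\langle f,g\rangle$ is the complex \emph{bilinear} extension of the real inner product of the $L^2$ space in use.

\begin{lemma}
\label{lem:rank-one}
Let $A\le0$ be a real self-adjoint operator with compact resolvent on a possibly weighted space $L^2(\Omega)$, with kernel spanned by a function $\psi>0$. For positive $B,w\in L^2(\Omega)$, put
\[
Lv=Av-\langle w,v\rangle B,\qquad R(z)=(z-A)^{-1},\qquad F(z)=1+\langle w,R(z)B\rangle.
\]
Then $0\notin\sigma(L)$. A point $z\notin\sigma(A)$ lies in $\sigma(L)$ exactly when $F(z)=0$, and otherwise
\begin{equation}
(z-L)^{-1}f=R(z)f-\frac{\langle w,R(z)f\rangle}{F(z)}R(z)B.
\label{eq:resolvent}
\end{equation}
A simple zero $z\notin\sigma(A)$ of $F$ is an algebraically simple eigenvalue. Its spectral projection is $f\mapsto\langle p,f\rangle\xi$, where
\begin{equation}
\xi=-R(z)B,\qquad p=\frac{R(z)w}{F'(z)},\qquad \langle w,\xi\rangle=1.
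\label{eq:eigenfunctions}
\end{equation}
\end{lemma}

\begin{proof}
The operator $L$ has compact resolvent. If $Lv=0$, pairing with $\psi$ gives $\langle w,v\rangle=0$. Then $v$ is a multiple of $\psi$, and so $v=0$. For $z\notin\sigma(A)$, the equation $(z-L)v=f$ reads $v=R(z)f-\langle w,v\rangle R(z)B$, and pairing with $w$ gives $F(z)\langle w,v\rangle=\langle w,R(z)f\rangle$. This yields \eqref{eq:resolvent} if $F(z)\ne0$, and the eigenfunction $\xi$ if $F(z)=0$. The spectral projection is the residue of \eqref{eq:resolvent}.
\end{proof}

We call $F$ the characteristic function of $L$.

\section{Proofs of the stability results}
\label{sec:stability}

In this section $\int_\Omega a\dx>0$, and $C$ denotes constants independent of $d$. Recall that
\[
\lambda_d=\max_{0\ne f\in H^1(\Omega)}\frac{\int_\Omega(af^2-d|\nabla f|^2)\dx}{\int_\Omega bf^2\dx}.
\]
Hence $0<\int_\Omega a\dx/\int_\Omega b\dx\le\lambda_d\le r_*$. Test functions supported where $r$ is close to $r_*$ show that $\lambda_d\to r_*$ as $d\to0^+$. Testing \eqref{eq:principal} with $\psi_d$ gives
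\begin{equation}
d\int_\Omega|\nabla\psi_d|^2\dx+\int_\Omega b(r_*-r)\psi_d^2\dx
=(r_*-\lambda_d)\int_\Omega b\psi_d^2\dx.
\label{eq:energy}
\end{equation}
The linearization at $u_d^*$ is the operator of Lemma~\ref{lem:rank-one} with $A=d\Delta+a-\lambda_db$, $B=bu_d^*$ and $w=c$. Let $0=\mu_0<\mu_1\le\cdots$ be the eigenvalues of $-A$, with real orthonormal eigenfunctions $e_0=\psi_d,e_1,\dots$.

\begin{lemma}
\label{lem:criterion}
If $u_d^*$ is not linearly stable, then for every constant $b_*$,
\begin{equation}
1+\mu_1\le C\|\psi_d\|_{H^1}^{N/2}\,\|(b-b_*)\psi_d\|_{L^2}.
\label{eq:criterion}
\end{equation}
\end{lemma}

\begin{proof}
The number $m=\langle B,\psi_d\rangle\langle c,\psi_d\rangle=\lambda_d\int_\Omega b\psi_d^2\dx$ is at least $1/C$. By Lemma~\ref{lem:rank-one}, there is $z\ne0$ with $\re z\ge0$ and
\[
1+\frac mz=-\sum_{k\ge1}\frac{\langle B,e_k\rangle\langle c,e_k\rangle}{z+\mu_k}.
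\]
Divide by the left side. Since $\re[(1+m/z)(z+\mu_k)]\ge m+\mu_1$, we obtain
\[
m+\mu_1\le\sum_{k\ge1}|\langle B,e_k\rangle\langle c,e_k\rangle|
\le\frac{\lambda_d\|c\|_{L^2}}{\langle c,\psi_d\rangle}\|(b-b_*)\psi_d\|_{L^2}.
\]
The Nash inequality $\|f\|_{L^2}^{1+N/2}\le C\|f\|_{H^1}^{N/2}\|f\|_{L^1}$, valid on $H^1(\Omega)$ by \cite{Nash1958} and extension, gives $1/\langle c,\psi_d\rangle\le C\|\psi_d\|_{H^1}^{N/2}$.
\end{proof}

\subsection{Large diffusion}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
For $d\ge1$ and $b_*=0$, the right side of \eqref{eq:criterion} is bounded by \eqref{eq:energy}. The min--max principle gives $\mu_1\ge d\Lambda-C$, where $\Lambda$ is the first positive Neumann eigenvalue of $-\Delta$. So \eqref{eq:criterion} fails for large $d$.
\end{proof}

\subsection{Small diffusion}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
It suffices to show that the right side of \eqref{eq:criterion} tends to zero as $d\to0^+$.

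Under $(H_1)$, choose $\tau>0$ so that $b=b_*$ near the compact set $K=\{r\ge r_*-2\tau\}$. With $\rho=\operatorname{dist}(\cdot,K)$, we have $|b-b_*|\le C\rho^N$. For small $d$, also $\lambda_d-r\ge\tau$ outside $K$. Put $I=\int_\Omega\rho^{2N}\psi_d^2\dx$. Testing \eqref{eq:principal} with $\rho^{2N}\psi_d$, as in Agmon's method \cite{Agmon1982}, and using H\"older's inequality, we get
\[
\tau(\min b)I\le\int_\Omega b(\lambda_d-r)\rho^{2N}\psi_d^2\dx
\le d\int_\Omega|\nabla(\rho^N)|^2\psi_d^2\dx\le dN^2I^{1-1/N}.
\]
Thus $\|(b-b_*)\psi_d\|_{L^2}\le Cd^{N/2}$, whereas $\|\psi_d\|_{H^1}^{N/2}\le Cd^{-N/4}$ by \eqref{eq:energy}.

Under $(H_2)$, a test function supported in $M$ gives $r_*-\lambda_d\le Cd$. By \eqref{eq:energy}, $\|\psi_d\|_{H^1}\le C$ and $\int_\Omega(r_*-r)\psi_d^2\dx\to0$. For each $\tau>0$, compactness gives $C_\tau$ with $(b-b_*)^2\le\tau+C_\tau(r_*-r)$ on $\overline\Omega$. Hence $\|(b-b_*)\psi_d\|_{L^2}\to0$.
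\end{proof}

\section{Exact reduction to finitely many modes}
\label{sec:reduction}

In this section we find smooth positive coefficients with a prescribed characteristic function. From now on $q$ and $\varepsilon$ are fixed, $\phi=\phi_\varepsilon$, and
\[
\langle f,g\rangle=\int_0^1fg\,\phi^2\dx.
\]

\subsection{The spectral setting}

Given smooth positive functions $b$ and $w$, put
\begin{equation}
m=\langle w,1\rangle,\qquad a=q-\nu_\varepsilon+mb,\qquad c=\phi w.
\label{eq:coefficients}
\end{equation}
Then \eqref{eq:balance} holds, and the substitution $u=\phi(1+v)$ turns \eqref{eq:family} into
\begin{equation}
\partial_tv=Av-b(1+v)\langle w,v\rangle,\qquad Av=\varepsilon^2\phi^{-2}(\phi^2v')',
\label{eq:reduced}
\end{equation}
with Neumann boundary conditions. Its linearization at $v=0$ is the operator of Lemma~\ref{lem:rank-one} with $B=b$.

We use two classical facts on regular Sturm--Liouville problems \cite{CourantHilbert1953}. First, the eigenvalues $0=\mu_0<\mu_1<\cdots$ of $-A$ are simple, and the eigenfunction $y_j$ has exactly $j$ zeros in $[0,1]$, all interior and simple. We normalize it by $y_j(0)=1$, so that $y_0=1$. Second, $R(z)$ has a symmetric kernel $G(x,x';z)$ with respect to $\phi^2\dx$. It is jointly continuous for $z\notin\sigma(A)$, and
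\begin{equation}
G(x,0;z)=\frac1z+\sum_{j\ge1}\frac{y_j(x)}{\langle y_j,y_j\rangle(z+\mu_j)},
\label{eq:green}
\end{equation}
where the series converges uniformly in $x$ and locally uniformly in $z\notin\{-\mu_1,-\mu_2,\dots\}$.

\begin{lemma}
\label{lem:rolle}
Let $w$ be a real linear combination of $y_0,\dots,y_n$. If $(A^kw)(0)>0$ for $0\le k\le n$, then $w>0$ on $[0,1]$.
\end{lemma}

\begin{proof}
Let $f$ be one of the functions $A^kw$, $k\ge0$, and suppose that it has zeros $0<x_1<\dots<x_l\le1$, with $l\ge1$. Then $\phi^2f'$ vanishes at $0$, at $1$, and between consecutive $x_i$. By Rolle's theorem, $Af$ has at least $l$ zeros in $(0,1)$. If $k<n$, then moreover $f(0)>0$ and $\varepsilon^2f''(0)=(Af)(0)>0$. In that case $f$ has a local maximum in $(0,x_1)$, and $Af$ has at least $l+1$ zeros in $(0,1)$.

So if $w$ had a zero, $A^kw$ would have at least $n+1$ zeros for all $k\ge n$. Let $j$ be the largest index occurring in $w$; then $1\le j\le n$. As $k\to\infty$, the function $(-\mu_j)^{-k}A^kw$ converges in $C^1[0,1]$ to a nonzero multiple of $y_j$. It therefore eventually has only $j$ zeros, a contradiction.
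\end{proof}

\subsection{Positive coefficients with prescribed eigenvalues}

For $n\in\{2,4\}$ and large $s>0$, put $\omega=s^2$ and define the real numbers $\gamma_j$ by the partial fraction expansion
\begin{equation}
F(z):=\frac{(z^2+s^4)(z+s^3)^{n-1}}{z(z+\mu_1)\cdots(z+\mu_n)}
=1+\sum_{j=0}^n\frac{\gamma_j}{z+\mu_j}.
\label{eq:F}
\end{equation}
No $\gamma_j$ vanishes when $s^3>\mu_n$. Set
\begin{equation}
w_0=\sum_{j=0}^n\gamma_jy_j,\qquad
m=\langle w_0,1\rangle=\gamma_0=\frac{s^{3n+1}}{\mu_1\cdots\mu_n}.
\label{eq:mass}
\end{equation}
Since $y_j(0)=1$, we have
\begin{equation}
\langle w_0,G(\cdot,0;z)\rangle=(R(z)w_0)(0)=F(z)-1.
\label{eq:transfer}
\end{equation}

\begin{lemma}
\label{lem:positive}
For all large $s$, $w_0>0$ on $[0,1]$.
\end{lemma}

\begin{proof}
By \eqref{eq:F}, the number $(A^kw_0)(0)=\sum_j\gamma_j(-\mu_j)^k$ is the coefficient of $\zeta^{k+1}$ in the Taylor series of
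\[
F(1/\zeta)=\frac{(1+s^4\zeta^2)(1+s^3\zeta)^{n-1}}{(1+\mu_1\zeta)\cdots(1+\mu_n\zeta)}.
\]
For $n=2$ and $n=4$, respectively, the numerator is
\begin{gather*}
1+s^3\zeta+s^4\zeta^2+s^7\zeta^3,\\
1+3s^3\zeta+(3s^6+s^4)\zeta^2+(s^9+3s^7)\zeta^3+3s^{10}\zeta^4+s^{13}\zeta^5.
\end{gather*}
Each coefficient is positive and has higher degree in $s$ than all earlier ones. Division by the denominator adds to it a linear combination of the earlier ones, with factors independent of $s$. Hence $(A^kw_0)(0)>0$ for $0\le k\le n$ and large $s$, and Lemma~\ref{lem:rolle} applies.
\end{proof}

Identity \eqref{eq:transfer} says that $F$ is the characteristic function when $b$ is a unit mass at $0$. We can smooth this mass without changing $F$. Fix a large $s$ and, for small $\theta>0$, let
\begin{equation}
\beta_\theta(x)=\frac{e^{-x/\theta}}{\int_0^1e^{-y/\theta}\phi(y)^2\,\mathrm dy},\qquad
w_\theta=\sum_{j=0}^n\frac{\gamma_j}{\langle\beta_\theta,y_j\rangle}\,y_j.
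\label{eq:smooth}
\end{equation}
As $\theta\to0^+$, we have $\langle\beta_\theta,f\rangle\to f(0)$ for continuous $f$. Thus $w_\theta\to w_0$ uniformly, and $w_\theta>0$ for small $\theta$. By construction,
\begin{equation}
\langle w_\theta,1\rangle=m,\qquad 1+\langle w_\theta,R(z)\beta_\theta\rangle=F(z).
\label{eq:exact}
\end{equation}
Let $L_\theta v=Av-\langle w_\theta,v\rangle\beta_\theta$. Lemma~\ref{lem:rank-one} shows that $\pm i\omega$ are algebraically simple eigenvalues of $L_\theta$, and that
\begin{equation}
\sigma(L_\theta)\subset\{\pm i\omega,\,-s^3\}\cup\{-\mu_j:j\ge1\}.
\label{eq:spectrum}
\end{equation}

\section{Instability for arbitrary growth profiles}
\label{sec:hopf}

It remains to determine the type of the bifurcation and to move the pair $\pm i\omega$ across the imaginary axis. Let $b=b_\eta$ depend smoothly on $\eta$. Then \eqref{eq:reduced} is the semilinear parabolic equation
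\[
\partial_tv=\mathcal L_\eta v+\tfrac12\mathcal B_\eta(v,v),\qquad
\mathcal B_\eta(f_1,f_2)=-b_\eta\bigl(f_1\langle w,f_2\rangle+f_2\langle w,f_1\rangle\bigr),
\]
on $C[0,1]$. The operator $\mathcal L_\eta=A-\langle w,\cdot\rangle b_\eta$ generates an analytic semigroup and has compact resolvent, and $\mathcal B_\eta$ is bounded. By elliptic regularity, the eigenvalues and their multiplicities are the same as in $L^2$. The classical theorem therefore applies in the following form; see \cite{CrandallRabinowitz1977}, \cite[Chapter~6]{Henry1981}, and \cite[Section~5.4]{Kuznetsov1998} for the formula.

\begin{hopf}
Let $\mathcal L=\mathcal L_{\eta_0}$ and $\mathcal B=\mathcal B_{\eta_0}$. Suppose that $\pm i\omega$, $\omega>0$, are algebraically simple eigenvalues of $\mathcal L$ and that all others have negative real part. Suppose also that the eigenvalue $z(\eta)$ continuing $i\omega$ satisfies $\re z'(\eta_0)>0$. Write the spectral projection at $i\omega$ as $f\mapsto\langle p,f\rangle\xi$, and put
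\begin{equation}
\begin{gathered}
v_0=-\mathcal L^{-1}\mathcal B(\xi,\overline\xi),\qquad
v_2=\tfrac12(2i\omega-\mathcal L)^{-1}\mathcal B(\xi,\xi),\\
g=\bigl\langle p,\mathcal B(\xi,v_0)+\mathcal B(\overline\xi,v_2)\bigr\rangle.
\end{gathered}
\label{eq:cubic}
\end{equation}
If the first Lyapunov coefficient $\re g/\omega$ is nonzero, a branch of periodic solutions bifurcates from $(v,\eta)=(0,\eta_0)$. If $\re g<0$, they exist for $\eta>\eta_0$ and are orbitally asymptotically stable. If $\re g>0$, they exist for $\eta<\eta_0$ and are unstable.
\end{hopf}

Let $g_\theta$ be the number \eqref{eq:cubic} for $b=\beta_\theta$ and $w=w_\theta$, with $\xi$ and $p$ given by \eqref{eq:eigenfunctions} at $z=i\omega$. We abbreviate
\[
\kappa=\frac1{F'(i\omega)},\qquad F_2=F(2i\omega),\qquad G_k=G(0,0;ki\omega)\quad(k=1,2).
\]

\begin{lemma}
\label{lem:limit}
For each fixed large $s$, as $\theta\to0^+$,
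\begin{equation}
g_\theta\longrightarrow g_0:=\kappa\left[-2|G_1|^2-G_1^2+\frac{2\re G_1}{m}
+\frac{G_1(G_2+\overline{G_1})}{F_2}\right].
\label{eq:g0}
\end{equation}
\end{lemma}

\begin{proof}
All limits of functions below are uniform on $[0,1]$. If $f_\theta\to f$ in $C[0,1]$, continuity of $G$ gives $R(z)(\beta_\theta f_\theta)\to f(0)G(\cdot,0;z)$. By \eqref{eq:resolvent}, \eqref{eq:transfer} and \eqref{eq:exact}, it follows that
\begin{equation}
(z-L_\theta)^{-1}(\beta_\theta f_\theta)\longrightarrow f(0)\frac{G(\cdot,0;z)}{F(z)},
\label{eq:resolvent-limit}
\end{equation}
locally uniformly in $z\notin\sigma(A)\cup F^{-1}(0)$. By \eqref{eq:spectrum}, \eqref{eq:green} and \eqref{eq:F}, both sides are holomorphic in a disk about $0$ that does not depend on $\theta$. Cauchy's formula then extends \eqref{eq:resolvent-limit} to $z=0$, where the right side equals $f(0)/m$.

Now $\xi\to-G(\cdot,0;i\omega)$ and $p\to\kappa R(i\omega)w_0$. At $x=0$ these limits equal $-G_1$ and, by \eqref{eq:transfer}, $-\kappa$. Since $\langle w_\theta,\xi\rangle=1$, we have $\mathcal B(\xi,\overline\xi)=-2\beta_\theta\re\xi$ and $\mathcal B(\xi,\xi)=-2\beta_\theta\xi$. Thus \eqref{eq:resolvent-limit} and \eqref{eq:transfer} give
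\begin{alignat*}{2}
v_0&\to\frac{2\re G_1}{m},&\qquad \langle w_\theta,v_0\rangle&\to2\re G_1,\\
v_2&\to\frac{G_1G(\cdot,0;2i\omega)}{F_2},&\qquad \langle w_\theta,v_2\rangle&\to G_1\Bigl(1-\frac1{F_2}\Bigr).
\end{alignat*}
Consequently,
\begin{align*}
g_\theta&=-\Bigl\langle\beta_\theta,\;p\bigl(v_0+v_2+\langle w_\theta,v_0\rangle\xi+\langle w_\theta,v_2\rangle\overline\xi\,\bigr)\Bigr\rangle\\
&\longrightarrow\kappa\left[\frac{2\re G_1}{m}+\frac{G_1G_2}{F_2}-2G_1\re G_1-|G_1|^2\Bigl(1-\frac1{F_2}\Bigr)\right].
\end{align*}
This is \eqref{eq:g0}, because $2G_1\re G_1=G_1^2+|G_1|^2$.
\end{proof}

\begin{lemma}
\label{lem:sign}
For all large $s$, we have $\re\kappa<0<\re g_0$ if $n=2$, and $\re g_0<0<\re\kappa$ if $n=4$.
\end{lemma}

\begin{proof}
From \eqref{eq:F} and \eqref{eq:mass}, as $s\to\infty$,
\[
\kappa=\frac{\prod_{j=1}^n(is^2+\mu_j)}{2(is^2+s^3)^{n-1}}=|\kappa|\bigl(i^n+o(1)\bigr),
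\qquad |F_2|\sim\frac{3s^{n-1}}{2^{n+1}},\qquad \frac\omega m\to0.
\]
By \eqref{eq:green},
\[
G_k=\sum_{j\ge0}\frac{\mu_j-ki\omega}{\langle y_j,y_j\rangle(\mu_j^2+k^2\omega^2)}.
\]
The term $j=0$ shows that $|G_1|\ge|\im G_1|\ge1/\omega$. Comparing real and imaginary parts term by term gives $|G_2|\le2|G_1|$. The last two terms in the bracket of \eqref{eq:g0} are therefore bounded in total by $(2\omega/m+3/|F_2|)|G_1|^2=o(|G_1|^2)$. Hence
\[
\frac{g_0}{|\kappa||G_1|^2}=-i^n\left(2+\frac{G_1^2}{|G_1|^2}\right)+o(1).
\]
The expression in parentheses has real part at least $1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
\textbf{Step 1.} We choose two weights of the same mass. Take $m$ large and, for each $n\in\{2,4\}$, determine $s$ from \eqref{eq:mass}. Both values of $s$ are then large, so Lemmas~\ref{lem:positive}, \ref{lem:limit} and~\ref{lem:sign} apply. Next fix $\theta$ so small that, for both $n$, the weight $w_\theta$ is positive and $\re g_\theta$ has the sign of $\re g_0$. Call this weight $w^{\rm u}$ for $n=2$ and $w^{\rm s}$ for $n=4$. The function $\beta=\beta_\theta$ is common to the two cases, and $\langle w^{\rm u},1\rangle=\langle w^{\rm s},1\rangle=m$ by \eqref{eq:exact}.

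\medskip
\noindent\textbf{Step 2.} We choose one path $b_\eta$ that is transversal for both weights. Let
\[
b_\eta=\beta+\rho\bigl(\eta-\tfrac12\bigr)(\tau y_j-\beta),
\]
with $j\in\{3,4\}$, $\tau\in\mathbb R$ and $\rho>0$ to be fixed. For either weight $w$, the characteristic function of $\mathcal L_\eta$ is
\[
F(z)+\rho\bigl(\eta-\tfrac12\bigr)\left(\frac{\tau\langle w,y_j\rangle}{z+\mu_j}+1-F(z)\right).
\]
By the implicit function theorem, its zero $z(\eta)$ near $i\omega$ satisfies
\[
z'\bigl(\tfrac12\bigr)=-\rho\left(\kappa+\tau\langle w,y_j\rangle\frac{\kappa}{i\omega+\mu_j}\right).
\]
For $w=w^{\rm u}$ we have $\langle w,y_j\rangle=0$ and $\re\kappa<0$, so $\re z'(\frac12)>0$ for every $\tau$. For $w=w^{\rm s}$ we have $\langle w,y_j\rangle\ne0$, since $\gamma_j\ne0$. In this case $\re\kappa>0$, so
\[
\re\frac{\kappa}{i\omega+\mu_j}=\frac{\mu_j\re\kappa+\omega\im\kappa}{\mu_j^2+\omega^2}
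\]
cannot vanish for both $j=3$ and $j=4$. We may thus fix $j$ and $\tau$ so that $\re z'(\frac12)>0$ here as well. Finally, take $\rho$ so small that $b_\eta>0$ for $-1\le\eta\le2$.

\medskip
\noindent\textbf{Step 3.} Following \eqref{eq:coefficients}, put
\[
a_\eta=q-\nu_\varepsilon+mb_\eta,\qquad c^{\rm s}=\phi w^{\rm s},\qquad c^{\rm u}=\phi w^{\rm u}.
\]
These functions are smooth, and \eqref{eq:balance} holds for both weights. At $\eta=\frac12$ the linearization is $L_\theta$. By \eqref{eq:spectrum} and bounded perturbation, for $\eta$ near $\frac12$ all eigenvalues other than $z(\eta)$ and $\overline{z(\eta)}$ lie in $\{\re z<0\}$. Together with Step~2, this proves~(1).

The Hopf bifurcation theorem applies at $\eta_0=\frac12$ with $g=g_\theta$. By Step~1, $\re g<0$ for $c^{\rm s}$ and $\re g>0$ for $c^{\rm u}$. The bifurcating solutions $v$ are small in $C[0,1]$, so $u=\phi(1+v)$ is positive. This proves~(2).
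\end{proof}

\end{document}
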